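\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RSD}{f_{\rm RSD}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sP}{\mathsf{P}}

\title{The Domain of RSD Characterization under Bounded Invariance,\\ and the Domination of RSD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Serial Dictatorship (RSD) allocates $m$ indivisible objects to $n$ agents by letting them choose in a uniformly random order. Ben Zaquen and Holzman showed that Ex-Post Efficiency, Equal Treatment of Equals, and Strategy-Proofness characterize it exactly when $n\le3$ or $n=m=4$. They also showed that adding Bounded Invariance does not restore uniqueness when $n\ge m-1\ge5$.

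We determine the effect of Bounded Invariance for every market size. The four axioms characterize RSD if and only if $n\le3$ or $n=4\le m$. In all other markets there are alternatives that are also anonymous, neutral, and non-bossy.

We then ask when an alternative can be better than RSD for all agents. Ben Zaquen and Holzman left this open for $n=m+1\ge4$ and for $n=m\ge5$. We show that RSD is dominated throughout the first range, which completes the answer for unbalanced markets. For $n=m=5$ we show that no strategy-proof mechanism dominates RSD, although the axioms do not characterize it. Under Bounded Invariance the question is now settled for all market sizes. Without it, the case $n=m\ge6$ remains open.
\end{abstract}

\section{Introduction}

When indivisible objects such as school seats or dormitory rooms are allocated without money, a lottery is the usual way to treat claimants fairly. The best-known procedure of this kind is Random Serial Dictatorship (RSD), in which the agents are put in a uniformly random order and each takes the best object still available. RSD is ex-post efficient, treats equals equally, and is strategy-proof. We call these three properties the \emph{basic axioms}. It is natural to ask whether they force the use of RSD and, when they do not, whether they leave room for something better. We study both questions in markets with $n$ agents and $m$ objects in which every agent prefers any object to receiving nothing.

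Bogomolnaia and Moulin \cite{BM} proved that the basic axioms characterize RSD when $n=m=3$. Basteck and Ehlers \cite{BE} showed that they do not when $n,m\ge5$. Ben Zaquen and Holzman \cite{BZH} settled all remaining sizes: uniqueness holds exactly when $n\le3$ or $n=m=4$. Characterizations valid for any number of agents are known under obvious strategy-proofness \cite{PT,MNO}, or under axioms that constrain the lottery over complete assignments \cite{Basteck}. Here, as in \cite{BZH}, only the agents' individual assignment probabilities matter.

Basteck and Ehlers asked whether uniqueness is restored by \emph{bounded invariance}, which says that the allocation of an object does not depend on how agents order the objects they rank below it. Ben Zaquen and Holzman gave a negative answer for $n\ge m-1\ge5$, and for $m=2$ the axiom is vacuous. This left undecided the balanced market $n=m=5$, the markets with $n>m\in\{3,4,5\}$, those with $n=4<m$, and all those with $m\ge n+2\ge7$.

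The second question concerns domination: a mechanism dominates RSD if it differs from RSD and always gives every agent a stochastically weakly better lottery. Erdil \cite{Erdil} found a strategy-proof mechanism that dominates RSD when agents may declare objects unacceptable; see \cite{BE2} for recent work on waste in that model. In the present model, Ben Zaquen and Holzman found dominating mechanisms satisfying the basic axioms for $n\ge m+2$ and for $4\le n<m$. They left open the ranges $n=m+1\ge4$ and $n=m\ge5$. For balanced markets, Basteck and Ehlers \cite{BE} proved that no strategy-proof and boundedly invariant mechanism dominates RSD.

Our first result, Theorem \ref{thm:char}, is the complete classification under bounded invariance. Together with the basic axioms, it characterizes RSD if and only if $n\le3$ or $n=4\le m$. Thus it restores uniqueness for four agents and any number $m\ge5$ of objects, and nowhere else. In every other market there is an alternative that is also anonymous, neutral, and non-bossy. Except possibly when $n=5\le m$ or $n=m=6$, it also satisfies the cross monotonicity axiom of \cite{BZH}; this was previously shown for $n\ge m-1\ge7$.

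Our second result, Theorem \ref{thm:dom}, concerns the two open ranges for domination. RSD is dominated whenever $n=m+1\ge4$, by a mechanism satisfying all the axioms just mentioned. In contrast, when $n=m=5$ no strategy-proof mechanism dominates RSD, or indeed any ex-post efficient and strategy-proof mechanism. So RSD can be undominated where it is not unique. We have not been able to decide the balanced case $n=m\ge6$ without bounded invariance. Table \ref{tab} collects the answers.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Is RSD unique?} & \multicolumn{2}{c|}{Is RSD dominated?}\\
\cline{2-5}
Market & basic axioms & with BI & basic axioms & with BI\\
\hline
$n\le3$ or $n=m=4$ & yes & yes & no & no\\
$n=4<m$ & no & \textbf{yes} & yes & \textbf{no}\\
$n\ge4$ and $n>m$ & no & \textbf{no} & \textbf{yes} & \textbf{yes}\\
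$m>n\ge5$ & no & \textbf{no} & yes & \textbf{yes}\\
$n=m=5$ & no & \textbf{no} & \textbf{no} & no\\
$n=m\ge6$ & no & no & open & no\\
\hline
\end{tabular}
\caption{Uniqueness and domination within each axiom system; BI stands for bounded invariance. Bold entries are new for all or part of the range. The others are from \cite{BM,BE,BZH}.}
\label{tab}
\end{table}

The uniqueness proof uses bounded invariance to reduce, one object at a time, to the known cases $n=m=3$ and $n=m=4$. For non-uniqueness we adjust RSD on a restricted family of profiles and then symmetrize, following \cite{Erdil,BE,BZH}. Our construction for $m>n$ extends the one given in \cite{BZH} for $m=n+1$. The other two use different adjustments, in which two agents exchange probability according to both of their rankings. The result for $n=m=5$ is proved by following an agent's gain as he rearranges his ranking, until the gain can no longer be supplied.

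Section \ref{sec:prelim} presents the model and the results we quote. Section \ref{sec:unique} proves uniqueness for four agents, and Section \ref{sec:other} constructs the alternative mechanisms. Section \ref{sec:dom} treats domination. Appendix \ref{app} adds cross monotonicity.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Let $N=\{1,\dots,n\}$ be the set of \emph{agents} and $H$ a set of $m$ objects, called \emph{houses}, where $n,m\ge2$. A \emph{profile} $\bP=(P_1,\dots,P_n)$ lists a strict ranking of $H$ for each agent. We write $U_i(h)$ for the set of houses strictly above $h$ in $P_i$, and $S+h$ for $S\cup\{h\}$. The sets $U_i(h)+h$ and the empty set are the \emph{initial segments} of $P_i$. The unit vector of house $h$ is $e_h$.

An \emph{assignment} is a matching between houses and agents, identified with its $H\times N$ incidence matrix. A \emph{mechanism} $f$ maps each profile to a convex combination of assignments. Thus $f(\bP)_{h,i}$ is the probability that $i$ receives $h$, and the column $f(\bP)_i$ is his lottery. We write $p\succeq_{P_i}p'$ if $p$ gives at least as much probability as $p'$ to every initial segment of $P_i$. A mechanism $f$ \emph{dominates} $g$ if $f\ne g$ and $f(\bP)_i\succeq_{P_i}g(\bP)_i$ for all $\bP$ and $i$.

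An \emph{ordering} of the agents produces an assignment: each agent in turn takes his best available house, if any remains. The assignments produced by orderings are exactly the Pareto efficient ones \cite[Lemma 2.1]{BZH}. The mechanism $\RSD$ is the average of these assignments over all $n!$ orderings.

\begin{defn}
A mechanism $f$ satisfies
\begin{itemize}
\item \emph{Ex-Post Pareto Efficiency (ExPE)} if each $f(\bP)$ is a convex combination of assignments that are efficient at $\bP$;
\item \emph{Equal Treatment of Equals (ETE)} if $P_i=P_j$ implies $f(\bP)_i=f(\bP)_j$;
\item \emph{Strategy-Proofness (SP)} if $f(\bP)_i\succeq_{P_i}f(\bP_{-i},P_i')_i$ for all $\bP$, $i$, and $P_i'$;
\item \emph{Bounded Invariance (BI)} if row $h$ of $f(\bP)$ does not change when an agent rearranges the houses he ranks below $h$;
\item \emph{Non-Bossiness (NB)} if $f(\bP)_i=f(\bP_{-i},P_i')_i$ implies $f(\bP)=f(\bP_{-i},P_i')$.
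\end{itemize}
It is \emph{anonymous} if it commutes with renamings of the agents, and \emph{neutral} if it commutes with renamings of the houses.
\end{defn}

Anonymity implies ETE. RSD is anonymous and neutral, and satisfies ExPE and SP. It also satisfies BI, because in any ordering, up to the moment $h$ is taken, every agent chooses a house that he ranks weakly above $h$.

We shall use the following classification. The case $n=m=3$ is due to Bogomolnaia and Moulin \cite{BM}.

\begin{prop}[{\cite{BZH}}]\label{prop:known}
If $n\le3$ or $n=m=4$, then $\RSD$ is the only mechanism satisfying ExPE, ETE, and SP.
\end{prop}

\subsection{Swaps and initial segments}

Suppose that $u$ is immediately above $v$ in $P_i$. The \emph{swap} $(i,u,v)$ takes $\bP$ to the profile $\bP'$ in which agent $i$ exchanges these two houses. A mechanism satisfies SP if and only if every swap $(i,u,v)$ changes column $i$ by $c(e_v-e_u)$ for some $c\ge0$; see \cite{MS} and \cite[Lemma 2.2]{BZH}.

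Call the swap \emph{effective} if, in some ordering, $u$ and $v$ are the two best houses available to $i$ at his turn. A swap is effective if and only if its reverse is. An effective swap changes column $i$ of $\RSD$ by $c(e_v-e_u)$ with $c\ge1/n!$. A swap that is not effective changes the outcome of no ordering.

Let $f$ and $g$ satisfy SP, and put $D=f-g$. For $S\subseteq H$ define
\[
w_i(S;\bP_{-i})=\sum_{h\in S}D(\bP)_{h,i},
\]
where $P_i$ is any ranking that has $S$ as an initial segment. By SP, the choice of $P_i$ is irrelevant. Suppressing $\bP_{-i}$, we have
\begin{equation}\label{eq:w}
D(\bP)_{h,i}=w_i\bigl(U_i(h)+h\bigr)-w_i\bigl(U_i(h)\bigr).
\end{equation}
In particular, $f=g$ if and only if all the functions $w_i$ vanish.

\section{Cases where bounded invariance restores uniqueness}\label{sec:unique}

\begin{prop}\label{prop:four}
For $n=4$ and $m\ge4$, the only mechanism satisfying ExPE, ETE, SP, and BI is $\RSD$.
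\end{prop}

Throughout this section, $f$ is such a mechanism and $D=f-\RSD$. The following facts are immediate from the axioms.
\begin{enumerate}[label=(D\arabic*)]
\item If no ordering gives $h$ to $i$, then $D(\bP)_{h,i}=0$. If every ordering allocates $h$, then row $h$ of $D(\bP)$ sums to zero. Every column sums to zero.
\item We have $w_i(S)=0$ unless the other three agents, moving in some order before $i$, take all the houses of $S$.
\item Row $h$ of $D(\bP)$ does not change when agents rearrange houses below $h$.
\item Agents with the same ranking have the same column in $D(\bP)$.
\end{enumerate}
We first identify two situations in which a row must vanish.

\begin{lem}\label{lem:union}
If $\bigl|\bigcup_{i\in N}U_i(h)\bigr|\le3$, then row $h$ of $D(\bP)$ vanishes.
\end{lem}

\begin{proof}
Choose a set $X$ of four houses containing $h$ and all the sets $U_i(h)$, and fix an order on $H\setminus X$. Consider the profiles at which every agent ranks $X$ first and then $H\setminus X$ in the fixed order. On these profiles $f$ allocates only houses of $X$, and it defines a mechanism for the market $(N,X)$ satisfying ExPE, ETE, and SP. By Proposition \ref{prop:known}, $D$ vanishes there. The profile $\bP$ can be brought to this form by rearranging houses below $h$, so (D3) completes the proof.
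\end{proof}

\begin{lem}\label{lem:three}
If three distinct agents $i,j,k$ satisfy $|U_i(h)\cup U_j(h)\cup U_k(h)|\le2$, then row $h$ of $D(\bP)$ vanishes.
\end{lem}

\begin{proof}
Let the three agents be $1,2,3$, and choose a set $X$ of three houses containing $h$ and their sets $U_j(h)$. Let $V$ be the longest initial segment of $P_4$ contained in $X$, and let $y\notin X$ be the next house in $P_4$. Fix an order on $H\setminus X$ that begins with $y$. Let $\mathcal F$ be the set of profiles at which agent $4$ reports $P_4$, while agents $1,2,3$ rank $X$ first and then $H\setminus X$ in the fixed order. By (D3), it suffices to prove that $D$ vanishes on $\mathcal F$.

At a profile in $\mathcal F$, every ordering allocates all of $X$ and gives agents $1,2,3$ houses in $X+y$. One of these agents takes $y$ only if he moves last, so agent $4$ always receives a house in $V+y$. The rows indexed by $V+y$ vanish by Lemma \ref{lem:union}. Hence, by (D1), $D$ is supported on the rows $X\setminus V$ and the columns $1,2,3$, and all its row and column sums are zero.

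If $|V|\ge2$, at most one row remains, so $D=0$. If $V=\varnothing$, agent $4$ always receives $y$. Then $f$ defines on $\mathcal F$ a mechanism for three agents and three houses satisfying ExPE, ETE, and SP, and Proposition \ref{prop:known} applies.

Finally, let $V=\{z\}$ and $X=\{z,a,b\}$. Column $j\le3$ of $D$ has the form $d_j(e_a-e_b)$, and $d_1+d_2+d_3=0$. A swap by $j$ that involves $z$ leaves his entry for $a$ or his entry for $b$ unchanged. Thus $d_j$ depends on $P_j$ only through the order of $a$ and $b$.

Let $I$ be the set of agents among $1,2,3$ who prefer $a$ to $b$. By symmetry we may assume $|I|\ge2$. If one of the three agents, say $j$, is not in $I$, then he never receives $a$, because no other agent takes $b$ while $a$ is available. So $d_j=0$, and in all cases $\sum_{j\in I}d_j=0$.

We finish as in the equal-treatment argument of \cite[Section 2.4]{BZH}. Fix a ranking $R$ that is permitted in $\mathcal F$ and puts $a$ above $b$, and use induction on the number of members of $I$ who do not report $R$. For each such member $j$, switching to $R$ does not change $d_j$, so $d_j=0$ by the induction hypothesis. The members who report $R$ have equal values $d_j$ by (D4), and these values sum to zero. Hence they vanish too.
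\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
We show that $w_j(S)=0$ for every $j$, $S$, and $\bP_{-j}$. For $|S|\ge4$ this follows from (D2).

\medskip\noindent\emph{Case 1: $|S|=1$.}
It suffices to show that row $a$ vanishes whenever the set $I$ of agents who rank $a$ first is nonempty. By (D3) we may give the members of $I$ identical rankings. Since $a$ is always allocated, (D1) and (D4) reduce the task to proving $D(\bP)_{a,k}=0$ for each $k\notin I$. By (D1) we may assume that $k$ receives $a$ in some ordering. In that ordering all members of $I$ come after $k$, and the agents before $k$ take all the houses of the nonempty set $U=U_k(a)$.

If $|I|\ge2$, then $|U|=1$, and Lemma \ref{lem:three} applies to $k$ and two members of $I$. So row $a$ vanishes whenever at least two agents rank $a$ first.

Now let $I=\{i\}$. At most two agents precede $k$. Let $z$ be the house taken by the first of them. Each $y\in U$ is taken by an agent $\ell(y)\notin\{i,k\}$ who ranks no house other than $z$ above $y$. List the houses of $U$, putting $z$ first if it belongs to $U$, as it must when $|U|=2$. By (D3), we may assume that $P_i$ begins with $a$ followed by this list.

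Consider two reports for $k$: one begins with the list, and the other begins with $a$ followed by the list. Under either report, and for each $y\in U$, the agents $i$, $k$, and $\ell(y)$ rank only houses of $\{a,z\}$ above $y$. So row $y$ vanishes by Lemma \ref{lem:three}. Under the second report row $a$ also vanishes, because two agents rank $a$ first. Therefore $w_k(U)=w_k(U+a)=0$, and \eqref{eq:w} gives $D(\bP)_{a,k}=0$.

\medskip
The remaining cases use the following observation. Suppose that all the functions $w_j$ vanish on sets smaller than $S$. Then, for each $h\in S$, the value $w_j(S)$ equals the entry $D_{h,j}$ obtained when $j$ ranks $S$ first with $h$ last among its members. By (D3), it follows that $w_j(S)$ \emph{does not change when another agent rearranges the houses below his best house in $S$}.

\medskip\noindent\emph{Case 2: $S=\{a,b\}$.}
By the observation, we may assume that $a$ and $b$ are adjacent in the ranking of every agent other than $j$. By (D2), we may assume that in some order these three agents take $a$, $b$, and a third house $z$. The two agents who take $a$ and $b$ rank no house other than $z$ above this pair. Let $j$ rank $a$ first and $b$ second. Then three agents rank only houses of $\{a,z\}$ above $b$, and Lemma \ref{lem:three} gives $w_j(S)=D_{b,j}=0$.

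\medskip\noindent\emph{Case 3: $|S|=3$.}
By (D2), we may assume that in some order the three agents other than $j$ take exactly the houses of $S$. Each of them then has his first choice in $S$. By the observation, we may assume that they all rank $S$ first. If $j$ does so too, all rows indexed by $S$ vanish by Lemma \ref{lem:union}. Hence $w_j(S)=0$.
\end{proof}

\section{Cases where other mechanisms remain}\label{sec:other}

The markets not covered by Propositions \ref{prop:known} and \ref{prop:four} fall into three ranges. In each range we add a small symmetrized term to RSD. We first isolate what has to be checked.

\begin{defn}
An \emph{adjustment} is a map $A$ from profiles to real $H\times N$ matrices with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item Each $A(\bP)$ is a linear combination of assignments efficient at $\bP$, with coefficients summing to zero.
\end{enumerate}
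Moreover, whenever a swap $(i,u,v)$ changes $A$:
\begin{enumerate}[label=(A\arabic*),resume]
\item column $i$ changes by a multiple, possibly zero, of $e_v-e_u$;
\item the rows indexed by $U_i(u)$ do not change;
\item the swap is effective.
\end{enumerate}
An adjustment is \emph{improving} if $A\ne0$ and every column $A(\bP)_i$ has a nonnegative sum over every initial segment of $P_i$.
\end{defn}

Let $\bar A$ be the average of $A$ over all renamings of agents and houses:
\[
\bar A(\bP)_{h,i}=\frac1{n!\,m!}\sum_{\pi,\tau}A\bigl((\pi,\tau)(\bP)\bigr)_{\tau(h),\pi(i)}.
\]
Here $(\pi,\tau)(\bP)$ is the profile $\bP$ with agents renamed by $\pi$ and houses by $\tau$.

\begin{lem}\label{lem:adjust}
If $A$ is an adjustment and $\varepsilon>0$ is small enough, then $f=\RSD+\varepsilon\bar A$ is an anonymous and neutral mechanism satisfying ExPE, SP, BI, and NB. If $A$ is improving, then $f$ dominates $\RSD$.
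\end{lem}

\begin{proof}
Properties (A1)--(A4) are preserved by renaming and by averaging, so $\bar A$ is an adjustment. Anonymity and neutrality hold by construction. RSD gives weight at least $1/n!$ to every efficient assignment, and there are finitely many profiles. Thus (A1) shows that, for small $\varepsilon$, $f$ is a mechanism satisfying ExPE. Any rearrangement below a house is a sequence of swaps below it, so (A3) gives BI.

By (A4), a swap that is not effective leaves the whole matrix $f(\bP)$ unchanged. By (A2), for small $\varepsilon$, an effective swap $(i,u,v)$ changes column $i$ by $c(e_v-e_u)$ with $c>0$. This proves SP.

For NB we also reduce to swaps, as in \cite[Appendix A]{BZH}. Any report $P_i'$ can be reached from $P_i$ by swaps $(i,u,v)$ in which $P_i$ ranks $u$ above $v$. Fix a utility function representing $P_i$. Each effective swap in this sequence strictly lowers the expected utility of $i$, and the other swaps leave $f$ unchanged. If his lottery is the same under $P_i$ and $P_i'$, then no swap was effective, and so the whole matrix is the same.

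Finally, if $A$ is improving, then so is each renamed copy of $A$. Their sums over initial segments cannot cancel, so $\bar A$ is improving and $f$ dominates $\RSD$.
\end{proof}

In each construction below, the reports of certain \emph{background agents} determine a set $\sP$ of profiles. The adjustment is zero outside $\sP$, and the columns of the background agents are always zero. A background agent's swap can change $A$ only by entering or leaving $\sP$. Since (A2)--(A4) hold for a swap if and only if they hold for its reverse, it is enough to check the swaps that leave $\sP$.

\subsection{\texorpdfstring{$n>m$ and $n\ge4$}{n>m and n>=4}}\label{sub:more}

\begin{prop}\label{prop:more}
If $n>m$ and $n\ge4$, there is an improving adjustment.
\end{prop}

\begin{proof}
Write $H=\{a_1,\dots,a_{m-2},x,y\}$. The background agents are $3,\dots,n$. Let $\sP$ be the set of profiles at which agent $3$ reports $(a_1,\dots,a_{m-2},y,x)$ and each of the agents $4,\dots,n$ reports $(a_1,\dots,a_{m-2},x,y)$. If $\bP\in\sP$, agent $1$ prefers $y$ to $x$, and agent $2$ prefers $x$ to $y$, put
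\[
A(\bP)_1=e_y-e_x,\qquad A(\bP)_2=e_x-e_y.
\]
All other columns, and all other values of $A$, are zero. The two agents make a trade that benefits both, so the sums over initial segments are nonnegative.

There are at least $m-1$ background agents. At a profile in $\sP$, any $t\le m-2$ of them who move first take $a_1,\dots,a_t$.

For (A1), start an ordering with $m-2$ background agents other than $3$, followed by agent $3$, who takes $y$. Continuing with agent $j\in\{1,2\}$, who takes the last house $x$, gives an efficient assignment $s_j$. Similarly, start with $m-2$ background agents other than $4$, followed by agent $4$, who takes $x$. Continuing with agent $j$, who takes $y$, gives an efficient assignment $s_j'$. The nonzero value of $A$ is
\[
s_2-s_1+s_1'-s_2'.
\]

A swap by agent $1$ or $2$ changes $A$ only if it exchanges $x$ and $y$ at a profile in $\sP$. Properties (A2) and (A3) are then clear. The swap is effective because $m-2$ background agents leave exactly these two houses.

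Now let a background agent leave $\sP$ by swapping his houses in positions $t$ and $t+1$. The houses above the pair are among $a_1,\dots,a_{m-2}$, whose rows are always zero. The swap is effective in an ordering that puts $t-1\le m-2$ other background agents before him. Thus (A2)--(A4) hold.
\end{proof}

\subsection{\texorpdfstring{$m>n\ge5$}{m>n>=5}}\label{sub:fewer}

For $m=n+1$, the next adjustment is the one in \cite[Proposition 5.3]{BZH}. We extend it to any number of surplus houses.

\begin{prop}\label{prop:fewer}
If $m>n\ge5$, there is an improving adjustment.
\end{prop}

\begin{proof}
Partition $H$ into $\{a,b\}$, a set $X=\{x_2,\dots,x_n\}$, and a possibly empty set $E$. Put $Y=X\cup E$. The background agents are $2,\dots,n$, and we call $k$ the \emph{owner} of $x_k$. Let $\sP$ be the set of profiles at which the ranking of each background agent $k$ begins with $(a,b,x_k)$. Let $y_1,y_2,y_3$ be the three best houses of agent $1$ in $Y$, in that order. If $\bP\in\sP$ and $y_1,y_2\in X$, put
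\[
A(\bP)_1=e_{y_2}-e_{y_3}.
\]
Everything else is zero. The sums over initial segments are again nonnegative.

For distinct $p,q\in X$, let $s(p,q)$ be the following efficient assignment at $\bP\in\sP$. The owner of $p$ moves first and takes $a$. The owner of $q$ moves second and takes $b$. The other background agents take their own houses, and agent $1$ takes his best house in $\{p,q\}\cup E$.

Suppose $y_1,y_2\in X$. Since $|X|\ge4$, we can choose distinct $p,q\in X\setminus\{y_1,y_2\}$, with $p=y_3$ if $y_3\in X$. In the combination
\[
s(y_1,q)+s(p,y_2)-s(y_1,y_2)-s(p,q),
\]
the columns of the background agents cancel. Column $1$ is $e_{y_1}+e_{y_2}-e_{y_1}-e_{y_3}$. This proves (A1).

To treat swaps by agent $1$, let $\varphi(S)=1$ if $S\cap Y$ is a two-element subset of $X$, and $\varphi(S)=0$ otherwise. On $\sP$ we have
\[
A(\bP)_{h,1}=\varphi\bigl(U_1(h)+h\bigr)-\varphi\bigl(U_1(h)\bigr).
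\]
A swap $(1,u,v)$ changes just one initial segment, which gives (A2) and (A3). If it changes $A$, then $u,v\in Y$, and the formula shows that $Z=U_1(u)\cap Y$ is a subset of $X$ with $|Z|\le2$. Let two owners of houses in $X\setminus Z$ move first, followed by the owners of the houses in $Z$, and then agent $1$. His available set is $Y\setminus Z$, so the swap is effective.

A background agent leaves $\sP$ by swapping positions $t$ and $t+1$ for some $t\le3$. Only $a$ and $b$ can lie above the pair, and their rows are always zero. The swap is effective when he is preceded by $t-1$ other background agents. Thus (A2)--(A4) hold for these swaps as well.
\end{proof}

\subsection{\texorpdfstring{$n=m\ge5$}{n=m>=5}}\label{sub:equal}

We keep the same background preferences, but now two agents exchange the houses in the middle of their rankings.

\begin{prop}\label{prop:equal}
If $n=m\ge5$, there is an adjustment $A$ with $\bar A\ne0$.
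\end{prop}

\begin{proof}
Write $H=\{a,b\}\cup X$, where $X=\{x_3,\dots,x_n\}$ has size $d=n-2\ge3$. The background agents are $3,\dots,n$, and $k$ is again the owner of $x_k$. Let $\sP$ be the set of profiles at which the ranking of each background agent $k$ begins with $(a,b,x_k)$.

For $j\in\{1,2\}$, let $y_j(t)$ be the $t$-th best house of agent $j$ in $X$. Put $r=\lfloor(d+1)/2\rfloor$ and
\[
M_j=e_{y_j(r)}+e_{y_j(d+1-r)}.
\]
The two terms coincide when $d$ is odd. For $\bP\in\sP$ define
\[
A(\bP)_1=M_2-M_1,\qquad A(\bP)_2=M_1-M_2,
\]
with everything else zero.

At $\bP\in\sP$, any pair $\{u,v\}\subset X$ can be left to agents $1$ and $2$: let the owners of $u$ and $v$ move first, followed by the other background agents. Suppose that agents $1$ and $2$ rank $u$ and $v$ in the same way. Completing the ordering in the two possible ways then gives two efficient assignments that differ only in which of these agents receives $u$ and which receives $v$.

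Let $G$ be the graph on $X$ whose edges are the pairs on which agents $1$ and $2$ agree. Adding differences along a path shows that, whenever $u$ and $v$ lie in the same component of $G$, the matrix with first column $e_u-e_v$, second column $e_v-e_u$, and all other columns zero is a combination as in (A1). It therefore suffices to show that $y_1(t)$ and $y_2(d+1-t)$ lie in the same component for every $t$.

Let $B$ be a component and $z\in X\setminus B$. The agents disagree on every pair $\{z,u\}$ with $u\in B$. If $z$ lay between the two ends of an edge of $B$ in $P_1$, then $P_2$ would reverse these ends, which is impossible. Since $B$ is connected, $z$ is either above all of $B$ or below all of $B$ in $P_1$, and it is on the opposite side in $P_2$. Hence, within $X$, the positions occupied by $B$ in $P_2$ are the reflections $t\mapsto d+1-t$ of its positions in $P_1$. This proves (A1).

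A swap $(j,u,v)$ by $j\in\{1,2\}$ changes $A$ only if $u,v\in X$. It then changes $M_j$ by a multiple of $e_v-e_u$, which gives (A2) and (A3). It is effective because $\{u,v\}$ can be left to agents $1$ and $2$. Swaps by background agents are handled exactly as in Proposition \ref{prop:fewer}, using $d\ge3$.

Finally, sum the first-choice entries of $A$ over all agents and all profiles. This sum is invariant under renamings, so it is the same for $\bar A$. Since $r\ge2$, the first choice of agent $j$ never appears in $M_j$, and every term is nonnegative. A term is positive when $\bP\in\sP$ and agent $1$ ranks $y_2(r)$ first. Hence $\bar A\ne0$.
\end{proof}

Combining Propositions \ref{prop:known} and \ref{prop:four} with Lemma \ref{lem:adjust} and the three constructions gives the classification.

\begin{thm}\label{thm:char}
The axioms ExPE, ETE, SP, and BI characterize $\RSD$ if and only if $n\le3$ or $n=4\le m$. In every other market, some mechanism different from $\RSD$ is anonymous and neutral and satisfies ExPE, SP, BI, and NB.
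\end{thm}

\section{Domination of RSD}\label{sec:dom}

Propositions \ref{prop:more} and \ref{prop:fewer} already provide dominating mechanisms in unbalanced markets. We now turn to the first balanced market in which the basic axioms do not characterize RSD.

\subsection{\texorpdfstring{$n=m\le5$}{n=m<=5}}

\begin{prop}\label{prop:five}
Let $n=m\le5$, and let $g$ satisfy ExPE and SP. Then no mechanism satisfying SP dominates $g$.
\end{prop}

\begin{proof}
Suppose that $f$ satisfies SP and dominates $g$, and define $w_i$ from $D=f-g$. Then $w_i\ge0$. Since $g$ gives every agent a house with probability one, so does $f$. Thus both mechanisms take doubly stochastic values, and $w_i(H)=0$.

A \emph{gain} of agent $i$ at $\bP$ is an initial segment $S$ of $P_i$ with $w_i(S)>0$. It is a nonempty proper subset of $H$. Call a profile \emph{active} if some agent has a gain there, and call a house \emph{free} if no agent ranks it first. Active profiles exist because $f\ne g$. We use three facts.
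\begin{enumerate}[label=(G\arabic*)]
\item A gain $S$ remains a gain when its holder rearranges $S$ and $H\setminus S$.
\item Some gain ends with $h$ if and only if some gain is immediately followed by $h$ in its holder's ranking. Consequently, at least two agents have gains at every active profile.
\item Every gain omits a free house.
\end{enumerate}
Fact (G1) follows from the definition of $w_i$. For (G2), row $h$ of $D$ sums to zero, so \eqref{eq:w} gives
\[
\sum_iw_i\bigl(U_i(h)+h\bigr)=\sum_iw_i\bigl(U_i(h)\bigr),
\]
and all terms are nonnegative. If only one agent had gains, the last house of his shortest gain would contradict this.

For (G3), let $S$ be a nonempty initial segment of $P_i$ that contains all the free houses. Suppose some ordering gives $i$ a house outside $S$. Then every house available at his turn is the first choice of an agent who moves later. This is impossible, since the available houses outnumber the later agents by one. So $g$ gives $i$ a house in $S$ with probability one, and $w_i(S)=0$.

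\medskip\noindent\emph{Step 1: the pattern of first choices.}
Take an active profile with the largest possible number $t$ of distinct first choices. Call an agent \emph{solitary} if nobody shares his first choice. A gain of a non-solitary agent contains no free house, since otherwise he could move that house to the top and increase $t$.

There are at least two free houses. Indeed, an agent with a gain can move a free house $v$ to the position immediately after it, by (G1) and (G3). This changes no first choice. By (G2) some gain now ends with $v$, and by (G3) that gain omits another free house.

There are also at least two solitary agents. Otherwise, by (G2), a non-solitary agent has a gain, and he can move any free house $v$ to the position immediately after it. A gain ending with $v$ must belong to a solitary agent, so there is exactly one such agent. Taking $v$ to be that agent's worst free house gives a gain containing all the free houses, contrary to (G3).

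Thus $t\le n-2$, so some first choice is shared. Together with the two solitary agents, this gives $t\ge3$. For $n\le4$ we have a contradiction. For $n=5$ we obtain $t=3$ and the following statement.
\begin{quote}
$(*)$ No active profile has more than three distinct first choices. If it has three, their multiplicities are $3,1,1$.
\end{quote}

\noindent\emph{Step 2: reduction to two agents.}
After renaming, there is an active profile at which agents $3,4,5$ rank $a$ first, while agents $1$ and $2$ have distinct first choices other than $a$. Let $\mathcal Q$ be the set of all such active profiles. At a profile in $\mathcal Q$, the only possible gain of agents $3,4,5$ is $\{a\}$, since moving any other house to the top would violate $(*)$.

Let $\mathcal Q_0$ consist of the profiles in $\mathcal Q$ at which the number of agents ranking $a$ last is maximal. At such a profile, no gain is immediately followed by $a$. If its holder ranked $a$ last, this would contradict (G3), and otherwise he could move $a$ to the bottom, contradicting maximality. By (G2), no gain ends with $a$. Hence agents $3,4,5$ have no gains, and agents $1$ and $2$ both have gains.

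No gain of agent $1$ or $2$ contains $a$. Otherwise its holder could move $a$ to the end of the gain, staying in $\mathcal Q_0$. By maximality, both agents therefore rank $a$ last. Thus $\mathcal Q_0$ is the nonempty set of profiles in $\mathcal Q$ at which agents $1$ and $2$ rank $a$ last, and only these two agents have gains there. All moves below stay in $\mathcal Q_0$.

\medskip\noindent\emph{Step 3: throughout $\mathcal Q_0$, agents $1$ and $2$ rank the two free houses in opposite ways.}
Let the free houses be $u$ and $v$, and suppose both agents prefer $u$. By (G3), no gain contains $v$ at any such profile. We may assume that some gain contains $u$: if none does, agent $1$ moves $u$ to the position immediately after one of his gains, and (G2) provides a gain ending with $u$. Now let the holder of a gain containing $u$ move $v$ to the position immediately after it. Both agents still prefer $u$ to $v$, but by (G2) some gain ends with $v$. This is a contradiction.

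It follows that every gain at a profile in $\mathcal Q_0$ contains exactly one free house. It cannot contain both, by (G3). If it contained neither, its holder could reverse their order.

\medskip\noindent\emph{Step 4: the contradiction.}
Take a profile in $\mathcal Q_0$. Say that agent $1$ ranks $b$ first and prefers $u$ to $v$, while agent $2$ ranks $c$ first and prefers $v$ to $u$. Agent $1$ has the gain $\{b,u\}$ or the gain $\{b,c,u\}$. In the former case, let him report $(b,u,c,v,a)$. By (G2), some gain ends with $c$. It is not the initial segment $\{c\}$ of agent $2$, which contains no free house. So $\{b,c,u\}$ is a gain of agent $1$ in this case too.

By (G1), we remain in $\mathcal Q_0$ when agent $1$ reports $(b,c,u,v,a)$. At this profile agent $2$ has a gain containing $c$ and $v$ but not $u$. Let him move $v$ to the top. The resulting profile belongs to $\mathcal Q_0$ and has free houses $c$ and $u$. Both agents prefer $c$ to $u$, contradicting Step 3.
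\end{proof}

\subsection{The resulting classification}

We quote two further results. For $n=4<m$, a mechanism satisfying ExPE, ETE, and SP dominates RSD \cite[Section 5.2]{BZH}. For $n=m$, no mechanism satisfying SP and BI dominates RSD \cite{BE}.

\begin{thm}\label{thm:dom}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $n\ne m$, some mechanism satisfying ExPE, ETE, and SP dominates $\RSD$ if and only if $n\ge4$.
\item For $n=m\le5$, no mechanism satisfying SP dominates $\RSD$.
\item Some mechanism satisfying ExPE, ETE, SP, and BI dominates $\RSD$ if and only if either $n>m$ and $n\ge4$, or $m>n\ge5$. It can then be chosen anonymous, neutral, and non-bossy.
\end{enumerate}
\end{thm}

\begin{proof}
The existence claims in (iii) follow from Lemma \ref{lem:adjust} and Propositions \ref{prop:more} and \ref{prop:fewer}. In the other unbalanced markets, Theorem \ref{thm:char} leaves no alternative to RSD. In balanced markets the theorem of \cite{BE} applies. This proves (iii). Part (i) follows from (iii), Proposition \ref{prop:known}, and the quoted result for $n=4<m$. Part (ii) is Proposition \ref{prop:five} with $g=\RSD$.
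\end{proof}

\begin{rem}
Part (iii) shows that, in the present model, the non-domination theorem of \cite{BE} extends neither to markets with surplus agents nor to markets with surplus houses. Without BI, the only undecided markets are those with $n=m\ge6$. We conjecture that Proposition \ref{prop:five} holds for all $n=m$. Facts (G1)--(G3) are valid in that generality, but the count in Step 1 then allows further patterns of first choices, which we have not been able to exclude.
\end{rem}

\appendix
\section{Adding cross monotonicity}\label{app}

A mechanism satisfies \emph{Cross Monotonicity (CM)} \cite{BZH} if a swap $(i,u,v)$ never increases the probability that an agent $j\ne i$ receives $v$. Ben Zaquen and Holzman showed that adding CM to the axioms above does not characterize RSD when $n\ge m-1\ge7$. The mechanisms of Section \ref{sec:other} give a larger range.

\begin{prop}
For small $\varepsilon$, the mechanism obtained from Proposition \ref{prop:more} satisfies CM. So does the one obtained from Proposition \ref{prop:fewer} when $n\ge6$, and the one obtained from Proposition \ref{prop:equal} when $n\ge7$.
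\end{prop}

\begin{proof}
Let a swap $(i,u,v)$ take $\bP$ to $\bP'$. An ordering has different outcomes at the two profiles only if $i$ takes $u$ at $\bP$ and $v$ at $\bP'$. So the set of orderings in which $j\ne i$ receives $v$ can only shrink. If it shrinks strictly, his RSD probability of $v$ falls by at least $1/n!$, which outweighs any change in $\varepsilon\bar A$ for small $\varepsilon$. It therefore suffices to show that this set shrinks strictly whenever the swap increases the entry $(v,j)$ of $A$. This condition is invariant under renamings, so it passes to $\bar A$.

First consider swaps by agents outside the background. In Proposition \ref{prop:more}, such a swap never increases the other agent's entry for the raised house. In Proposition \ref{prop:fewer}, it does not affect any other column. In Proposition \ref{prop:equal}, a swap that changes $A$ has $u,v\in X$. Leave $\{u,v\}$ to agents $1$ and $2$, and let $i$ move before $j$. Then $j$ receives $v$ at $\bP$ but not at $\bP'$.

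Now let $i$ be a background agent, with $\bP\in\sP$ and $\bP'\notin\sP$. To cover both this swap and its reverse, we need two kinds of ordering. In each of them, $u$ and $v$ must be the two best houses available to $i$ at his turn.
\begin{enumerate}[label=(\alph*)]
\item If $A(\bP)_{v,j}<0$, we need such an ordering in which $j$ receives $v$ at $\bP$.
\item If $A(\bP)_{u,j}>0$, we need such an ordering in which $j$ receives $u$ at $\bP'$.
\end{enumerate}

\noindent\emph{The case $n>m$.}
If $\{u,v\}=\{x,y\}$, start with $m-2$ other background agents, followed by $i$ and $j$. This serves for both (a) and (b). The only other relevant swap has $u=a_{m-2}$ and $v\in\{x,y\}$, and only (a) arises. Choose a background agent $k$ who ranks $x$ and $y$ in the opposite way to $i$. Start with $m-3$ background agents other than $i$ and $k$, followed by $i,k,j$. Then $j$ receives $v$.

\medskip\noindent\emph{The case $m>n\ge6$.}
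Here $j=1$ and $|X|\ge5$. In (a) we have $v=y_3$. If $u=b$, then $v=x_i$, and we use the ordering for $s(q,v)$ with $q\in X\setminus\{y_1,y_2,v\}$. If $u=x_i$, we use the ordering for $s(p,q)$ with distinct $p,q\in X\setminus\{y_1,y_2,x_i\}$, taking $p=v$ if $v\in X$.

In (b) we have $u=x_i=y_2$. Let two background agents other than $i$ and the owner of $y_1$ take $a$ and $b$. Let $i$ move next and take $v$. If $v\ne y_1$, let the owner of $y_1$ follow and take it. Agent $1$ then receives $y_2$.

\medskip\noindent\emph{The case $n=m\ge7$.}
Here $d\ge5$, so $3\le r\le d+1-r\le d-2$. Suppose $A(\bP)_{h,j}\ne0$, and let $j'$ be the other member of $\{1,2\}$. Then $h$ appears in $M_j$ or in $M_{j'}$. So there are at least two houses $h'\in X$ that either lie below $h$ for $j$ or lie above $h$ for $j'$. Call these houses \emph{suitable}. If $\{h,h'\}$ is left to agents $1$ and $2$, with $h'$ suitable, then $j$ receives $h$ in one of their two orders.

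In (a), take $h=v$. If $u=b$, then $v=x_i$; let the owner of a suitable $h'$ move first and $i$ second. If $u=x_i$, choose a suitable $h'\ne x_i$, and let the owners of $v$ and $h'$ move first, followed by $i$. In (b), take $h=u=x_i$ and choose a suitable $h'\ne v$. Let the owners of $v$ and $h'$ move first, followed by $i$, who takes $v$ at $\bP'$. In each case the remaining background agents then take their own houses, leaving $\{h,h'\}$ to agents $1$ and $2$, as required.
\end{proof}

Thus CM can be added to the non-uniqueness statement of Theorem \ref{thm:char}, except possibly when $n=5\le m$ or $n=m=6$. We do not know whether it restores uniqueness in those markets.

\end{document}
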